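\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{open_problem}{Open Problem}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\con}[3]{#1 \overset{#3}{\leftrightarrow} #2}

\begin{document}

\title[Growth in the one-dimensional Cluster-cluster model]{A short proof of the growth law for the one-dimensional Cluster-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one-dimensional Cluster-cluster model the sites of $\BZ$ are initially occupied independently with probability $p\in(0,1)$, a cluster of $m$ particles walks at rate $m^{-\alpha}$, and clusters that touch merge. Berger, Procaccia and Sharon established the growth exponent $\frac1{\alpha+2}$ for $\alpha>-2$, blowup for $\alpha<-2$, and a limit law for $\alpha=0$.

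We give a short proof of these results, in which the growth bounds and the blowup all follow from one estimate on a pair of particles. The proof also removes the loss $t^{-\delta}$ from the known lower bound for $-2<\alpha<0$, and corrects a constant in the limit law.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Cluster-cluster aggregation comes from the physics of colloids \cite{meakin}. Unlike in Diffusion Limited Aggregation there is no fixed seed: all aggregates move, at speeds that depend on their masses. The one-dimensional lattice model was analysed by Berger, Procaccia and Sharon \cite{BPS}. With parameters $p\in(0,1)$ and $\alpha\in\mathbb R$, its rules are as follows.
\begin{enumerate}
\item At time $0$ each site of $\BZ$ holds a particle with probability $p$, independently of the others.
\item A cluster is a maximal run of particles on consecutive sites. Thus two clusters merge as soon as they are adjacent.
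\item A cluster of $m$ particles jumps at rate $m^{-\alpha}$. It moves rigidly by $+1$ or $-1$, with equal probabilities.
\end{enumerate}

The difficulty is that the rate of a cluster depends on its size, which is the quantity to be estimated. In \cite{BPS} this is handled by counting the steps of individual clusters and then estimating their durations. For $\alpha<0$ this leads to a recursion of exponents in the lower bound. In the upper bound it leads to an induction along an infinite chain of clusters, with cases according to which of two neighbours made more steps.

We work instead with the total jump rate that a \emph{pair} of particles accumulates before it merges. For particles $n$ labels apart this is of order $n^2$, whatever the rates are. Two observations then replace the recursion and the induction. First, a cluster of size about $n$ accumulates rate at speed $n^{-\alpha}$, so it doubles within time of order $n^{\alpha+2}$. Second, if a cluster has size about $n$ at time $t$, then all the pieces from which it was built were no larger. For $\alpha<0$ this bounds their rates, and forces $tn^{-\alpha}$ to be at least of order $n^2$.

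\section{Results and Open Problems}

Let $\CC_0(t)$ be the cluster at time $t$ of the particle that started nearest to the origin, with ties broken to the right. For $\alpha>-2$ we consider the unique process with finite clusters. Theorem \ref{thm:construction} constructs it and shows that it is the limit, as $M\to\infty$, of the processes whose rates are capped at $M$. It is therefore the process studied in \cite{BPS}. Write $\mu=p^{-1}-1$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

\begin{theorem}\label{thm:zero}
Let $\alpha=0$ and $x>0$, and put $z=\mu x/\sqrt2$. Then
\[
\lim_{t\to\infty}\BP\big(|\CC_0(t)|\le x\sqrt t\big)=2\Phi(z)-2z\varphi(z)-1.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{BPS} this formula is printed with $z=\mu x/2$. The difference arises because a rate $2$ walk is normalized there by $2\sqrt t$, whereas its standard deviation is $\sqrt{2t}$. The printed constant is the right one if clusters jump at rate $1$ in each direction.
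\end{remark}

The main result is the growth law.

\begin{theorem}\label{thm:growth}
Let $\alpha>-2$. For every $\varepsilon>0$ there is $K<\infty$ such that for all $t\ge1$,
\[
\BP\Big(K^{-1}t^{\frac1{\alpha+2}}\le|\CC_0(t)|\le Kt^{\frac1{\alpha+2}}\Big)\ge1-\varepsilon.
\]
\end{theorem}

This contains Theorem 2 and the first part of Theorem 3 of \cite{BPS}. For $-2<\alpha<0$ the lower bound obtained there has exponent $\frac1{\alpha+2}-\delta$, with arbitrary $\delta>0$.

For $\alpha<-2$ one has to say which process is meant, since the rules do not cover infinite clusters. One may either admit infinite clusters, as made precise in Section \ref{sec:def}, or cap the rates and let $M\to\infty$. We prove the second part of \cite[Theorem 3]{BPS} in both readings.

\begin{theorem}\label{thm:blowup}
Let $\alpha<-2$. There is $C=C(\alpha,p)$ such that every version of the uncapped process satisfies
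\[
\BP(|\CC_0(t)|<\infty)\le Ct^{-1/2},\qquad t>0.
\]
The capped processes satisfy $\limsup_{M\to\infty}\BP(|\CC_0(t)|\le N)\le Ct^{-1/2}$ for every $N\in\BN$.
\end{theorem}

\begin{corollary}\label{cor}
For $\alpha<-2$ and $t>0$, no process with finite clusters obeys the rules on $[0,t]$.
\end{corollary}

The critical value $\alpha=-2$, which is Open Problem 1 of \cite{BPS}, is not treated here. Theorem \ref{thm:growth} also leaves the following question.

\begin{open_problem}
Does $t^{-1/(\alpha+2)}|\CC_0(t)|$ converge in distribution for every $\alpha>-2$?
\end{open_problem}

The exponent $\frac1{\alpha+2}$ has long been used in physics, see for instance \cite{HSA}, and one-dimensional aggregation with constant rates was solved by Spouge \cite{spouge}. The only earlier proof of the growth law for this model that we know of is in \cite{BPS}. The sequel \cite{BPSS} treats $\BZ^d$; its one-dimensional phase diagram concerns $p=1$, and for the growth rate at $p<1$ it refers to \cite{BPS}.

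We use no result of \cite{BPS}, but we keep several of its ideas: the distance between two particles as a time-changed walk, the reduction of Theorem \ref{thm:zero} to two-point probabilities, the choice of four particles in Section \ref{sec:upperpos}, and the division of the growth into stages. The accumulated rate of a pair is the quadratic variation of its distance. Konarovskyi \cite[Lemma 4.1]{kon} used it, at a single scale, to bound the mass from below in the modified Arratia flow, a Brownian analogue of the case $\alpha=1$. Constructing an infinite system by cutting it into finite pieces that do not interact is a device going back to Harris \cite{harris}.

\section{Definitions and notation}\label{sec:def}

Constants $c,C\in(0,\infty)$ depend only on $\alpha$ and $p$, and may change from line to line. Label the particles by $\BZ$ from left to right, giving label $0$ to the one nearest to the origin. Let $X_i(t)$ be the position of particle $i$, and let $\CC_i(t)$ be the interval of labels forming its cluster. It increases with $t$. For $i<j$ let
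\[
D_{i,j}(t)=X_j(t)-X_i(t)-(j-i)
\]
be the number of vacant sites between the two particles. They are in the same cluster, written $\con ijt$, exactly when $D_{i,j}(t)=0$.

Let $g_i=D_{i,i+1}(0)$ be the initial gaps. The event $X_0(0)=y$ says that $y$ is occupied and that a certain run of at most $2|y|$ sites next to $y$ is vacant. Given this event, the gaps are therefore i.i.d.\ geometric, with weights $p(1-p)^k$, $k\ge0$, and mean $\mu$, except that a constant between $0$ and $2|y|$ is added to one of $g_{-1},g_0$. Since $\BE|X_0(0)|<\infty$, we get for all $i\in\BZ$, $n\ge1$ and $0\le u\le1$,
\begin{equation}\label{eq:initial}
\BE D_{i,i+n}(0)\le Cn,\qquad
\BE e^{-uD_{i,i+n}(0)}\le\big(p+(1-p)e^{-u}\big)^n\le e^{-cun}.
\end{equation}

The rate function with cap $M\in\BN\cup\{\infty\}$ is $r(m)=\min(m^{-\alpha},M)$. Unless a cap is mentioned, $M=\infty$. Distinct clusters are separated by a vacant site, so no jump is ever blocked. The rules thus imply:
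\begin{itemize}
\item[(R)] For $i<j$, the process $D_{i,j}$ moves by jumps $+1$ and $-1$, each with intensity $\frac12\rho_{i,j}$, where
\[
\rho_{i,j}(s)=\big(r(|\CC_i(s)|)+r(|\CC_j(s)|)\big)\mathbf 1_{\{D_{i,j}(s)>0\}}.
\]
\end{itemize}
Our estimates use no other property of the dynamics. In Theorem \ref{thm:blowup}, a \emph{version} is any adapted family of c\`adl\`ag gap processes $(D_{i,i+1})_{i\in\BZ}$ with the above initial law whose sums $D_{i,j}$ satisfy (R). Infinite clusters are allowed, and are assigned any fixed rate $r(\infty)\in[0,\infty)$.

The \emph{accumulated rate} of the pair $i<j$ is
\[
A_{i,j}(t)=\int_0^t\rho_{i,j}(s)\,ds.
\]
The next lemma says that it rarely gets much larger than $(j-i)^2$, and that the pair rarely merges while it is much smaller.

\begin{lemma}\label{lem:pair}
Let $t\ge0$ and $n=j-i\ge1$. Then
\begin{align}
\BE\min\big(A_{i,j}(t)/a,\,1\big)&\le 3\,\BE D_{i,j}(0)/\sqrt a\le Cn/\sqrt a, && a>0,\label{eq:large}\\
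\BP\big(\con ijt,\ A_{i,j}(t)\le a\big)&\le \BE e^{1-D_{i,j}(0)/\sqrt a}\le e^{1-cn/\sqrt a}, && a\ge1.\label{eq:small}
\end{align}
The first inequality in each line holds for any initial law, and also for systems of finitely many particles.
\end{lemma}

\begin{proof}
Drop the indices and define $\theta>0$ by $\cosh\theta-1=1/a$. By (R), the drift of $Z_t=e^{-\theta D(t)-A(t)/a}$ is $Z_t\rho(t)(\cosh\theta-1-1/a)=0$. So $Z$ is a bounded local martingale, and $\BE Z_t=\BE e^{-\theta D(0)}$.

We have $\min(A(t)/a,1)\le2(1-e^{-A(t)/a})\le2(1-Z_t)$. The mean of the right side is at most $2\theta\,\BE D(0)$, and $\theta\le\sqrt{2/a}$. With \eqref{eq:initial} this gives \eqref{eq:large}.

On the event in \eqref{eq:small} we have $Z_t\ge e^{-1}$, so its probability is at most $\BE e^{1-\theta D(0)}$. For $a\ge1$ we have $\theta\ge1/\sqrt a$, because $\cosh u-1\le u^2$ on $[0,1]$. With \eqref{eq:initial} this gives \eqref{eq:small}.
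\end{proof}

\section{The limit law for $\alpha=0$}

Let $S$ be a rate $2$ simple random walk from $0$, independent of the model, and let $S_t^*=\max_{s\le t}S_s$. We use the reflection principle and the local central limit theorem \cite[Chapters 1 and 2]{LL}:
\begin{gather}
\BP(S_t^*=k)=\BP(S_t=k)+\BP(S_t=k+1),\qquad k\ge0,\label{eq:reflection}\\
\sup_{k\in\BZ}\big|\sqrt{2t}\,\BP(S_t=k)-\varphi(k/\sqrt{2t})\big|\xrightarrow[t\to\infty]{}0.\label{eq:lclt}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By bounded convergence we may condition on $X_0(0)$. Reflecting if necessary, we may assume that the enlarged gap is $g_0$. By (R), $D_{i,j}$ is a rate $2$ walk absorbed at $0$, so $\BP(\con ijt)=\BP(S_t^*\ge D_{i,j}(0))$.

Let $n=\lfloor x\sqrt t\rfloor$. We split the event $|\CC_0(t)|>n$ according to the left endpoint $i$ of $\CC_0(t)$. The case $i\le-n$ is the event $\con{-n}0t$. For $-n<i\le0$ we get the event that $i+n$ is connected to $i$ but not to $i-1$, which has probability
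\[
\BP(\con i{i+n}t)-\BP(\con{i-1}{i+n}t)=\BP\big(0\le S_t^*-D_{i,i+n}(0)<g_{i-1}\big).
\]
Each of these $n$ sums $D_{i,i+n}(0)$ includes $g_0$, so the $n$ probabilities are equal. Hence
\[
\BP(|\CC_0(t)|>n)=\BP\big(S_t^*\ge D_{-n,0}(0)\big)+n\,\BP\big(0\le S_t^*-D_{0,n}(0)<g_{-1}\big).
\]
By the law of large numbers, $D_{-n,0}(0)/\sqrt{2t}$ and $D_{0,n}(0)/\sqrt{2t}$ tend to $z$ a.s. The first term therefore tends to $2-2\Phi(z)$, by \eqref{eq:reflection} and the central limit theorem. By \eqref{eq:reflection} and \eqref{eq:lclt}, $\sqrt{2t}$ times the conditional probability of the last event given the gaps tends to $2\varphi(z)g_{-1}$, and is at most $Cg_{-1}$. So the second term tends to $\frac x{\sqrt2}\cdot2\varphi(z)\mu=2z\varphi(z)$.
\end{proof}

\section{$\alpha\ge0$}

\subsection{Upper bound}\label{sec:upperpos}
A particle is slow once it has merged with a partner $n$ labels away. Until then, its rate is charged to the pair that it forms with this partner.

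\begin{proof}[Proof of the upper bound in Theorem \ref{thm:growth} for $\alpha\ge0$]
Let $n=\lceil t^{1/(\alpha+2)}\rceil$ and $N=Kn$, where $K\in\BN$. The rate of $\CC_0(s)$ is at most $n^{-\alpha}$ if $\con0ns$, and at most $\rho_{0,n}(s)$ otherwise. The same applies to particle $N$ with partner $N-n$. Integrating, and using $tn^{-\alpha}\le n^2$, we get
\[
A_{0,N}(t)\le A_{0,n}(t)+A_{N-n,N}(t)+2n^2.
\]
By \eqref{eq:large}, each of the first two terms exceeds $Kn^2$ with probability at most $C/\sqrt K$. If neither does, then $A_{0,N}(t)\le4Kn^2$. So \eqref{eq:small} gives
\[
\BP(\con0Nt)\le C/\sqrt K+e^{1-c\sqrt K}.
\]
The same bound holds for $\BP(\con{-N}0t)$. If $|\CC_0(t)|\ge2N$, then one of these two connections occurs. Since $2N\le4Kt^{1/(\alpha+2)}$ for $t\ge1$, it remains to take $K$ large.
\end{proof}

\subsection{Lower bound}
We add up the times that the size spends in the dyadic ranges. The sign of $\alpha$ plays no role, so we state the bound in general.

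\begin{lemma}\label{lem:lower}
For every $\alpha\in\mathbb R$, $t>0$ and $k\ge1$,
\begin{equation}\label{eq:lower}
\BP\big(|\CC_0(t)|<2^k\big)\le\frac C{\sqrt t}\sum_{l=1}^k2^{l\alpha/2}\,\BE D_{0,2^l}(0)\le\frac C{\sqrt t}\sum_{l=1}^k2^{l(\alpha+2)/2}.
\end{equation}
This remains true with any cap $M\ge2^{-k\alpha}$. The first inequality holds for any initial law.
\end{lemma}

\begin{proof}
Let $U_l$ be the amount of time in $[0,t]$ during which $2^{l-1}\le|\CC_0(s)|<2^l$. At such times $0$ is not connected to $2^l$, and its cluster has rate at least $b_l=2^{-|\alpha|-l\alpha}$. Hence $b_lU_l\le A_{0,2^l}(t)$, and also $U_l\le t$. If $|\CC_0(t)|<2^k$, then $U_1+\dots+U_k=t$. Therefore
\[
\BP\big(|\CC_0(t)|<2^k\big)\le\sum_{l=1}^k\frac{\BE U_l}t\le\sum_{l=1}^k\BE\min\Big(\frac{A_{0,2^l}(t)}{tb_l},\,1\Big).
\]
Now apply \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:growth} for all $\alpha>-2$]
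The last sum in \eqref{eq:lower} is at most a constant times its last term. Let $N=K^{-1}t^{1/(\alpha+2)}$. If $N\le1$ there is nothing to prove. Otherwise choose $k$ with $N\le2^k<2N$, to get
\[
\BP(|\CC_0(t)|<N)\le C\sqrt{N^{\alpha+2}/t}=CK^{-(\alpha+2)/2}.\qedhere
\]
\end{proof}

\section{$\alpha<0$}

\subsection{Lower bound and blowup}
The lower bound for $-2<\alpha<0$ was just proved. For $\alpha<-2$ the series in \eqref{eq:lower} converges, and this gives the blowup.

\begin{proof}[Proof of Theorem \ref{thm:blowup} and Corollary \ref{cor}]
The right side of \eqref{eq:lower} is at most $Ct^{-1/2}$ for all $k$. For the uncapped process let $k\to\infty$. For the capped ones fix $k$ with $2^k>N$ and let $M\to\infty$.

For the corollary, note that Lemma \ref{lem:lower} uses the process only on $[0,t]$. Condition on the sites $0,1,\dots,2^h$ being initially occupied, an event of positive probability. Then $D_{0,2^l}(0)$ vanishes for $l\le h$, and has mean at most $\mu2^l$ for $l>h$. So the conditional probability that $\CC_0(t)$ is finite is at most $Ct^{-1/2}\sum_{l>h}2^{l(\alpha+2)/2}$, which is less than $1$ for large $h$.
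\end{proof}

\subsection{Upper bound}
We split according to the size of the cluster at time $t$. That size bounds all earlier rates inside the cluster.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:growth} for $-2<\alpha<0$]
Let $t\ge1$ and $n\in\BN$, and suppose that $2n\le|\CC_0(t)|<4n$. Then $\CC_0(t)$ contains $n$ or $-n$, say $n$. For $s\le t$, both $\CC_0(s)$ and $\CC_n(s)$ are subsets of $\CC_0(t)$. Hence
\[
A_{0,n}(t)\le2t(4n)^{-\alpha}\le32\,tn^{-\alpha}.
\]
By \eqref{eq:small},
\[
\BP\big(2n\le|\CC_0(t)|<4n\big)\le2\exp\big(1-c\sqrt{n^{\alpha+2}/t}\,\big).
\]
Let $N=\lceil Kt^{1/(\alpha+2)}\rceil$ and sum over $n=2^kN$, $k\ge0$. As clusters are finite (Theorem \ref{thm:construction} below),
\[
\BP\big(|\CC_0(t)|\ge2N\big)\le2\sum_{k\ge0}\exp\big(1-c(2^kK)^{(\alpha+2)/2}\big).
\]
The right side does not depend on $t$, and tends to $0$ as $K\to\infty$.
\end{proof}

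\subsection{Construction}
It remains to construct the process. Of the results above we need only Lemma \ref{lem:pair}. Attach to each finite interval $I$ of labels an independent rate $1$ simple random walk $W_I$. The rules are realized by requiring that $I$ follow the increments of $s\mapsto W_I(r(|I|)s)$ for as long as it is a cluster. This couples all caps $M$. If only the particles of a finite interval $I$ are present, then finitely many walks are involved and the evolution is determined jump by jump. We call this the \emph{system $I$}.

\begin{theorem}\label{thm:construction}
Suppose that $\alpha>-2$ or $M<\infty$. Almost surely there is exactly one evolution of all the particles that is driven by the walks $W_I$ and has only finite clusters, and it is adapted. If $\alpha>-2$, then almost surely, on each bounded region of space and time, the capped process coincides with the uncapped one for all large $M$.
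\end{theorem}

For $M<\infty$, finiteness of the clusters is no restriction: $A_{i,j}(t)\le2Mt$, so \eqref{eq:small} gives $\BP(\con ijt)\to0$ as $j-i\to\infty$. The idea of the proof is to find gaps that stay open in all finite systems at once.

\begin{proof}
Let $\alpha>-2$, put $\beta=\max(-\alpha,0)<2$, and fix $T\in\BN$. Given $X_0(0)$, the law of the gaps is absolutely continuous with respect to the i.i.d.\ geometric law. The assertions are almost sure ones, so we may assume that the gaps are i.i.d.

Call $I=[i,i+n]$, $n\ge1$, \emph{bad} if for some $M\in\BN\cup\{\infty\}$ the system $I$ is a single cluster at time $T$. Call the gap between $j$ and $j+1$ a \emph{wall} if no bad interval contains both labels. In the system $I$ we have $A_{i,i+n}(T)\le a_n:=2T(n+1)^\beta$, and all caps $M\ge(n+1)^2$ give the same evolution. There are $n$ intervals $[i,i+n]$ containing both $0$ and $1$. Conditioning on $g_0\ge L$ adds $L$ to the geometric variable $g_0$. So \eqref{eq:small} and \eqref{eq:initial} give
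\[
\BP\big(\text{the gap between $0$ and $1$ is not a wall}\mid g_0\ge L\big)
\le\sum_{n\ge1}n(n+1)^2\exp\Big(1-\frac{L+cn}{\sqrt{a_n}}\Big).
\]
The series converges because $\beta<2$, and it tends to $0$ as $L\to\infty$ by dominated convergence. Thus a given gap is a wall with positive probability. The set of walls is a translation covariant function of the i.i.d.\ sequence $\big(g_i,(W_{[i,j]})_{j\ge i}\big)_{i\in\BZ}$. By the ergodic theorem, the walls a.s.\ cut $\BZ$ into finite blocks.

Consider any evolution with finite clusters, of a finite or infinite interval of particles, with any cap. A cluster $I$ present at time $T$ has not touched any particle outside $I$, so it has evolved as the system $I$. It is therefore a singleton or bad, and contains no wall. Hence no wall closes by time $T$, and every block $B$ whose particles are all present evolves on $[0,T]$ as the system $B$.

This proves uniqueness. It also shows that in the systems $[-N,N]$ the path and the cluster of each particle on $[0,T]$ do not depend on $N$ once $N$ is large. As $T$ is arbitrary, the limit $N\to\infty$ is an adapted process that obeys the rules at all times and has finite clusters.

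On $[0,T]$ the cap has no effect on a block $B$ once $M\ge|B|^2$. Since $|X_i(s)-X_0(s)|\ge|i|$, for all large $M$ a given bounded region is visited during $[0,T]$ only by a fixed finite set of blocks. This proves the last assertion.

Finally, if $\alpha\le-2$ and $M<\infty$, define bad intervals using this one cap, and repeat the proof of existence and uniqueness with $a_n=2TM$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BPSS}
N.~Berger, E.~B. Procaccia, D.~Schmid, and D.~Sharon.
\newblock Cluster-Cluster model in $\mathbb Z^d$.
\newblock arXiv:2608.05105, 2026.

\bibitem{BPS}
N.~Berger, E.~B. Procaccia, and D.~Sharon.
\newblock On one-dimensional Cluster cluster model.
\newblock arXiv:2507.03552, 2025.

\bibitem{harris}
T.~E. Harris.
\newblock Nearest-neighbor Markov interaction processes on multidimensional lattices.
\newblock {\em Advances in Mathematics}, 9:66--89, 1972.

\bibitem{HSA}
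E.~K.~O. Hell\'en, T.~P. Simula, and M.~J. Alava.
\newblock Dynamic scaling in one-dimensional cluster-cluster aggregation.
\newblock arXiv:cond-mat/0007223, 2000.

\bibitem{kon}
V.~Konarovskyi.
\newblock On asymptotic behavior of the modified Arratia flow.
\newblock arXiv:1607.02461, 2016.

\bibitem{LL}
G.~F. Lawler and V.~Limic.
\newblock {\em Random Walk: A Modern Introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{meakin}
P.~Meakin.
\newblock Diffusion-limited aggregation in three dimensions: results from a new cluster-cluster aggregation model.
\newblock {\em Journal of Colloid and Interface Science}, 102(2):491--504, 1984.

\bibitem{spouge}
J.~L. Spouge.
\newblock Exact solutions for a diffusion-reaction process in one dimension.
\newblock {\em Physical Review Letters}, 60:871--874, 1988.

\end{thebibliography}

\end{document}
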